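\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\newtheorem{conjecture}[theorem]{\textbf{Conjecture}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{\mathord{\restriction}}
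\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Weak$^*$ Separability in Spaces of Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz-free spaces; weak$^*$ separability; continuum hypothesis; locally uniformly rotund norms}
\subjclass[2020]{46B26; 46B80; 03E35}

\begin{abstract}
Candido, C\'uth and Vejnar conjectured that the space of Lipschitz functions on a metric space of density at most the continuum is weak$^*$ separable. We show that this conjecture is independent of ZFC. It holds for all spaces of density $\aleph_1$, and hence follows from the continuum hypothesis, but consistently it fails for $\ell_\infty/c_0$. We also prove that weak$^*$ separability yields a locally uniformly rotund renorming of the Lipschitz-free space. It follows, in ZFC, that having such a renorming is not a Lipschitz invariant of Banach spaces.
\end{abstract}

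\maketitle

\section{Introduction}
For a metric space $M$ with a base point $0$, let $\Lip_0(M)$ be the Banach space of real Lipschitz functions on $M$ that vanish at $0$. It is the dual of the Lipschitz-free space $\F(M)$, and it is weak$^*$ separable exactly when countably many Lipschitz functions separate the points of $\F(M)$.

How much of a non-separable metric space is seen by countably many Lipschitz functions is a basic question in non-linear geometry, see e.g., \cite[Section 5]{GLZ}. They need not recover the metric: Kalton \cite{Ka} proved that $C[0,\omega_1]$, which has density $\aleph_1$, does not embed uniformly into $\ell_\infty$. Separating the points of $\F(M)$ is a weaker demand. It implies that $|M|\leq 2^{\aleph_0}$, and Candido, C\'uth and Vejnar suggested that there is no other obstruction.

\begin{conjecture}[\cite{CCV}]\label{Conj}
If $M$ is a metric space with $\dens M\leq 2^{\aleph_0}$, then $\Lip_0(M)$ is weak$^*$ separable.
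\end{conjecture}

They verified this for several classes, including Banach spaces with a projectional skeleton, Banach spaces with a weak$^*$ separable dual ball, and locally separable complete metric spaces. Here we show that the conjecture can be neither proved nor refuted in ZFC, and we connect it with locally uniformly rotund (\emph{LUR}) norms.

\begin{maintheorem}[Propositions \ref{P:successor}, \ref{P:consistent} and \ref{P:LUR}]
Let $M$ be a metric space and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item If $\dens M\leq\kappa^+$, then $\Lip_0(M)$ has a weak$^*$ dense subset of cardinality at most $\kappa$. In particular, the continuum hypothesis (CH) implies Conjecture \ref{Conj}.
\item If ZFC is consistent, then it is consistent that $2^{\aleph_0}=\aleph_2$ and $\Lip_0(\ell_\infty/c_0)$ is not weak$^*$ separable. In this case Conjecture \ref{Conj} fails.
\item If $\Lip_0(M)$ is weak$^*$ separable, then $\F(M)$ has an equivalent LUR norm.
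\end{enumerate}
\end{maintheorem}

By item (2), the bound $\aleph_1$ given by item (1) cannot be raised in ZFC. Item (3) produces two Lipschitz isomorphic Banach spaces of which only one has an equivalent LUR norm (Corollary \ref{C:LUR}). Whether LUR renormability passes through Lipschitz or uniform homeomorphisms, or through Lipschitz or coarse Lipschitz embeddings, is listed as open by Godefroy, Lancien and Zizler \cite[Tables 4 and 5]{GLZ}. All four answers are thus negative.

The idea behind item (1) comes from the work of Halevi, Kaplan and Shelah on chromatic numbers of simple and stable graphs \cite[Section 3]{HKS}. To describe $\kappa^+$ vertices with $\kappa$ colors, they run through a continuous chain of substructures of size $\kappa$. By stability, only finitely many stages matter for a given vertex. What happens at each of them is recorded through an enumeration of that stage by $\kappa$, and the stages are told apart by a coding in the style of Engelking and Kar\l owicz \cite{EK}. Metric spaces need not be stable, but there is a substitute: the distance from a point to the members of a chain drops by more than $\varepsilon$ only finitely many times. We cut the distance functions into pieces dominated by these drops, and code the pieces in the same way. The proof of item (2) uses another device of \cite{HKS}, namely hulls of the same type which meet only in corresponding positions, together with the interlacing tuples of \cite{Ka}.

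\subsection{Organization of the paper}
Section \ref{S:prelim} collects what is needed on free spaces and from set theory. Items (1) and (2) are proved in Section \ref{S:total}. Section \ref{S:LUR}, which can be read independently of Section \ref{S:total}, deals with renormings.

\section{Preliminaries}\label{S:prelim}
All Banach spaces are real, and their base point is the origin. We write $\dens M$ for the least cardinality of a dense subset of $M$.

\subsection{Lipschitz-free spaces}
General references are \cite{GK,We}. The norm on $\Lip_0(M)$ is the least Lipschitz constant. The space $\F(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, $x\in M$. The map $\delta$ is an isometry, $\F(M)^*=\Lip_0(M)$, and $\F(N)$ is a subspace of $\F(M)$ whenever $0\in N\subseteq M$. Passing to the completion of $M$ changes neither $\F(M)$ nor $\Lip_0(M)$.

Let $\Lip(M)$ be the set of all real Lipschitz functions on $M$. For $\mu\in\F(M)$ and $f\in\Lip(M)$ put $\langle\mu,f\rangle=\langle\mu,f-f(0)\rangle$. A net $(f_i)$ \emph{converges boundedly} to $f$ if it converges pointwise and the $f_i$ have a common Lipschitz constant. In that case $\langle\mu,f_i\rangle\to\langle\mu,f\rangle$ for every $\mu\in\F(M)$.

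A family $\Psi\subseteq\Lip(M)$ is \emph{total} if no nonzero $\mu\in\F(M)$ vanishes on all of $\Psi$. By the Hahn--Banach theorem, for infinite $\kappa$ there is a total family of cardinality at most $\kappa$ if and only if $\Lip_0(M)$ has a weak$^*$ dense subset of cardinality at most $\kappa$. A total family on $M$ restricts to a total family on any $N$ with $0\in N\subseteq M$.

For $\Psi\subseteq\Lip(M)$, let $L(\Psi)$ be the closure of $\Psi\cup\{1\}$ under sums, rational multiples and binary maxima, so $|L(\Psi)|\leq|\Psi|+\aleph_0$. Let $\cl(\Psi)$ be the smallest subset of $\Lip(M)$ that contains $L(\Psi)$ and is closed under bounded limits. The next lemma is a standard lattice argument, cf.\ \cite{We}.

\begin{lemma}\label{L:closure}
Let $\Psi\subseteq\Lip(M)$.
\begin{enumerate}
\item $\cl(\Psi)$ is a vector lattice containing the constants. It is closed under real-valued suprema and infima of families with a common Lipschitz constant.
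\item If $\cl(\Psi)$ is total, then so is $L(\Psi)$.
\item If $d(z,\cdot)\in\cl(\Psi)$ for all $z$ in a dense set $Z$, then $\cl(\Psi)=\Lip(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For fixed $g$, the set of $f$ such that $f+g$, $\max(f,g)$ and all rational multiples of $f$ lie in $\cl(\Psi)$ is closed under bounded limits. Apply this first to $g\in L(\Psi)$ and then to $g\in\cl(\Psi)$. Real multiples are bounded limits of rational ones, and the suprema and infima in question are bounded limits of finite ones.

(2) The set $\{f:\langle\mu,f\rangle=0\}$ is closed under bounded limits.

(3) If $f$ is $C$-Lipschitz, then $f=\inf_{z\in Z}(f(z)+Cd(z,\cdot))$.
\end{proof}

\begin{example}\label{E:linfty}
Let $\Psi$ be the set of coordinate functionals on $\ell_\infty$. Since $\|x-z\|=\sup_n|x(n)-z(n)|$, Lemma \ref{L:closure} shows that the countable family $L(\Psi)$ is total. This is a special case of a result of \cite{CCV}.
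\end{example}

\begin{fact}\cite[Section 2]{APPP}\label{F:support}
Let $M$ be complete and $\mu\in\F(M)$. Let $\supp\mu$ be the set of $x\in M$ such that for every neighborhood $U$ of $x$ there is $g\in\Lip_0(M)$ vanishing outside $U$ with $\langle\mu,g\rangle\neq0$.
\begin{enumerate}
\item $\mu$ lies in the closed span of $\{\delta(x):x\in\supp\mu\}$.
\item If $h\in\Lip(M)$ has bounded support, then the functional $f\mapsto\langle\mu,hf\rangle$ on $\Lip_0(M)$ belongs to $\F(M)$.
\end{enumerate}
\end{fact}

\subsection{Set theory}
For forcing we follow \cite{Ku}; $q\leq p$ means that $q$ is stronger. Both facts below are known, and we include their short proofs. The first is a partition theorem of the kind used for Namba forcing, see \cite{RS}.

\begin{fact}\label{F:tree}
Assume CH, and let $c:\omega_2^{<\omega}\to C$ with $|C|\leq\aleph_1$. Then there is a nonempty $T\subseteq\omega_2^{<\omega}$, closed under initial segments, such that each $\sigma\in T$ has $\aleph_2$ immediate successors in $T$, and for $\sigma\in T$ the value $c(\sigma)$ depends only on the length $|\sigma|$.
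\end{fact}
\begin{proof}
Fix $\bar c\in C^\omega$. Give $\sigma$ the $\bar c$-rank $0$ if $c(\sigma)\neq\bar c(|\sigma|)$. By recursion on $\beta>0$, give a node not yet ranked the $\bar c$-rank $\beta$ if all but at most $\aleph_1$ of its immediate successors have $\bar c$-rank less than $\beta$. A node $\sigma$ which is never ranked satisfies $c(\sigma)=\bar c(|\sigma|)$ and has $\aleph_2$ unranked immediate successors. So it is enough to find $\bar c$ for which $\emptyset$ is unranked.

Suppose there is none. As $|C^\omega|\leq\aleph_1$, we can choose $x\in\omega_2^\omega$ recursively so that, for every $\bar c$, if $x\res n$ has positive $\bar c$-rank then $x\res(n+1)$ has smaller $\bar c$-rank. For $\bar c=\langle c(x\res n):n<\omega\rangle$ no $x\res n$ has rank $0$, and we get an infinite decreasing sequence of ordinals.
\end{proof}

\begin{fact}\label{F:embed}
Let $\mathfrak B$ be an infinite subalgebra of $\mathcal P(\omega_1)$. There is a ccc forcing of cardinality $|\mathfrak B|$ which adds an embedding of $\mathfrak B$ into $\mathcal P(\omega)/\mathrm{fin}$.
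\end{fact}
\begin{proof}
A condition is a triple $(F,m,r)$ with $F\subseteq\mathfrak B$ finite, $m<\omega$ and $r:F\times m\to2$. Let $(F',m',r')\leq(F,m,r)$ if $F'\supseteq F$, $m'\geq m$, $r'\supseteq r$, and for each $j\in[m,m')$ there is $\xi<\omega_1$ with $r'(B,j)=1_B(\xi)$ for all $B\in F$. Conditions with the same $m$ which agree on their common domain are compatible, so the forcing is ccc by the $\Delta$-system lemma. If $r^*$ is the generic function, then $B\mapsto\{j:r^*(B,j)=1\}$ is a homomorphism modulo finite sets. By density, it sends nonempty sets to infinite sets.
\end{proof}

\section{Total Families}\label{S:total}

\subsection{Spaces of Density $\kappa^+$}
Call a family $\langle f_i:i\in I\rangle$ of nonnegative functions on $M$ \emph{null} if the $f_i$ have a common Lipschitz constant and $\langle f_i(x):i\in I\rangle\in c_0(I)$ for every $x\in M$. The coding step is the following. Suprema play a similar role in the Lipschitz embeddings into $\ell_\infty$ of \cite{AL,Ka}.

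\begin{lemma}\label{L:coding}
Let $\kappa$ be infinite and let $\langle f_i:i\in I\rangle$ be a null family with $|I|\leq2^\kappa$. There is $\Psi\subseteq\Lip(M)$ with $|\Psi|\leq\kappa$ such that $f_i\in\cl(\Psi)$ for all $i\in I$.
\end{lemma}
\begin{proof}
Choose distinct functions $\eta_i:\kappa\to2$ for $i\in I$. For a finite partial function $\sigma$ from $\kappa$ to $2$, put
\[F_\sigma=\sup\{f_j:\sigma\subseteq\eta_j\},\]
where $\sup\emptyset=0$. The $F_\sigma$ are real-valued and have a common Lipschitz constant. Let $\Psi$ consist of these functions.

Fix $i\in I$, $x\in M$ and $\varepsilon>0$. Only finitely many $j\neq i$ have $f_j(x)\geq\varepsilon$. So for all large enough finite $u\subseteq\kappa$, none of them satisfies $\eta_j\res u=\eta_i\res u$, and
\[f_i(x)\leq F_{\eta_i\res u}(x)\leq\max(f_i(x),\varepsilon).\]
Hence the net $(F_{\eta_i\res u})_u$ converges boundedly to $f_i$.
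\end{proof}

\begin{proposition}\label{P:successor}
Let $\kappa$ be infinite and let $M$ be a metric space with $\dens M\leq\kappa^+$. Then there is a total family of at most $\kappa$ Lipschitz functions on $M$.
\end{proposition}
\begin{proof}
Let $\langle z_\alpha:\alpha<\kappa^+\rangle$ list a dense subset of $M$, with repetitions allowed. For $0<\alpha<\kappa^+$ put
\[d_\alpha=\inf_{\zeta<\alpha}d(z_\zeta,\cdot),\qquad w_\alpha=d_\alpha-d_{\alpha+1}.\]
The $d_\alpha$ are $1$-Lipschitz. For fixed $x$, the sequence $d_\alpha(x)$ is nonincreasing, continuous at limit ordinals, and tends to $0$. In particular $w_\alpha\geq0$ and
\begin{equation}\label{eq:drops}
\sum_{0<\alpha<\kappa^+}w_\alpha(x)\leq d_1(x).
\end{equation}

For $0<\xi<\kappa^+$ we compare $d(z_\xi,\cdot)$ with the best upper bound for it that passes through an earlier point:
\[g_\xi=\inf_{\zeta<\xi}\bigl(d(z_\xi,z_\zeta)+d(z_\zeta,\cdot)\bigr),\qquad h_\xi=g_\xi-d(z_\xi,\cdot).\]
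The function $h_\xi$ is $2$-Lipschitz, and $0\leq h_\xi\leq2d_\xi$ by the triangle inequality. For $\xi\leq\alpha<\kappa^+$ let
\[h_{\xi,\alpha}=\min(h_\xi,2d_\alpha),\qquad k_{\xi,\alpha}=h_{\xi,\alpha}-h_{\xi,\alpha+1}.\]
Then $k_{\xi,\alpha}$ is $4$-Lipschitz and $0\leq k_{\xi,\alpha}\leq2w_\alpha$.

For $0<\alpha<\kappa^+$ fix a surjection $s_\alpha:\kappa\to\{\xi:0<\xi\leq\alpha\}$. By (\ref{eq:drops}), for each $i<\kappa$ the family $\langle k_{s_\alpha(i),\alpha}:0<\alpha<\kappa^+\rangle$ is null. Since $\kappa^+\leq2^\kappa$, Lemma \ref{L:coding} applies to each of these $\kappa$ families. So there is $\Psi$ with $|\Psi|\leq\kappa$ such that $\cl(\Psi)$ contains every $k_{\xi,\alpha}$. We may assume that $d(z_0,\cdot)\in\Psi$.

\begin{claim}\label{C:h}
For every $0<\xi<\kappa^+$, $h_\xi\in\cl(\Psi)$.
\end{claim}
\begin{proof}
We check by induction on $\alpha\geq\xi$ that the $4$-Lipschitz function $h_\xi-h_{\xi,\alpha}$ is in $\cl(\Psi)$. For $\alpha=\xi$ it is $0$. Going from $\alpha$ to $\alpha+1$ adds $k_{\xi,\alpha}$. At a limit ordinal it is the bounded limit of its predecessors. Finally, these functions converge boundedly to $h_\xi$ as $\alpha\to\kappa^+$.
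\end{proof}

It follows by induction on $\xi$ that $d(z_\xi,\cdot)\in\cl(\Psi)$. Indeed, if $\xi>0$ and this holds below $\xi$, then $g_\xi\in\cl(\Psi)$ by Lemma \ref{L:closure}(1), and so $d(z_\xi,\cdot)=g_\xi-h_\xi\in\cl(\Psi)$ by Claim \ref{C:h}. By Lemma \ref{L:closure}(2) and (3), $L(\Psi)$ is total.
\end{proof}

\begin{remark}
A total family separates the points of $M$, so one of infinite cardinality $\kappa$ can exist only if $|M|\leq2^\kappa$. Under the generalized continuum hypothesis, Proposition \ref{P:successor} therefore determines the weak$^*$ density of $\Lip_0(M)$ for every infinite $M$: it is the least infinite $\kappa$ with $\dens M\leq2^\kappa$.
\end{remark}

\subsection{A Space of Density $\aleph_2$}
The counterexample will first be found inside $\ell_\infty(\omega_1)$. Let $e_\gamma$, $\gamma<\omega_1$, be the unit vectors, and let $\partial_\gamma$ denote the derivative in the direction $e_\gamma$. After smoothing, a Lipschitz function has only countably many nonzero partial derivatives at each point. We smooth by averaging over cubes, much as in the lifting theorem of \cite{GK}.

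\begin{lemma}\label{L:smooth}
Let $X$ be a subspace of $\ell_\infty(\omega_1)$ containing every $e_\gamma$, let $f:X\to\mathbb R$ be $1$-Lipschitz and let $t>0$. There is a $1$-Lipschitz $g:X\to\mathbb R$ with $|g-f|\leq t$ such that
\begin{enumerate}
\item each $\partial_\gamma g$ exists everywhere and is $(2/t)$-Lipschitz, and
\item $\sum_{\gamma<\omega_1}|\partial_\gamma g(x)|\leq1$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $F\subseteq\omega_1$ let
\[g_F(x)=t^{-|F|}\int_{[0,t]^F}f\Bigl(x+\sum_{\xi\in F}u_\xi e_\xi\Bigr)\,du,\]
with $g_\emptyset=f$. Then $g_F$ is $1$-Lipschitz and $|g_F-f|\leq t$. For $\gamma\in F$,
\[\partial_\gamma g_F(x)=t^{-1}\bigl(g_{F\setminus\{\gamma\}}(x+te_\gamma)-g_{F\setminus\{\gamma\}}(x)\bigr),\]
which is $(2/t)$-Lipschitz in $x$. Hence, for real $r$,
\begin{equation}\label{eq:taylor}
|g_F(x+re_\gamma)-g_F(x)-r\,\partial_\gamma g_F(x)|\leq r^2/t.
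\end{equation}
Moreover, $g_F$ is $C^1$ on each coset of the span of $\{e_\gamma:\gamma\in F\}$. Since $\|\sum_{\gamma\in F}\pm e_\gamma\|\leq1$, this gives $\sum_{\gamma\in F}|\partial_\gamma g_F(x)|\leq1$.

Let $\mathcal U$ be an ultrafilter on the finite subsets of $\omega_1$ containing $\{F:\gamma\in F\}$ for every $\gamma$, and let $g=\lim_{\mathcal U}g_F$ pointwise. By (\ref{eq:taylor}), $\partial_\gamma g$ exists and equals $\lim_{\mathcal U}\partial_\gamma g_F$. The remaining properties pass to the limit.
\end{proof}

We look for a Cantor set which runs essentially in a single direction $e_\gamma$, although the given functions have derivative zero in that direction at all of its points. The next definition isolates the combinatorics needed for this.

\begin{definition}\label{D:branching}
A set $H\subseteq[0,1]^{\omega_1}$ is \emph{branching} if for every $\theta:H^{<\omega}\to\omega_1$ there are $\gamma<\omega_1$ and $v_s\in H$, for nonempty $s\in2^{<\omega}$, such that for all $n<\omega$ and all binary sequences $s,t$ of length $n+1$:
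\begin{enumerate}
\item[(a)] $\theta(v_{s\res1},v_{s\res2},\dots,v_s)<\gamma$;
\item[(b)] $v_s(\gamma)=s(n)$;
\item[(c)] $|v_s(\xi)-v_t(\xi)|\leq2^{-n}$ for all $\xi\neq\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:annihilator}
Let $X$ be a closed subspace of $\ell_\infty(\omega_1)$ containing every $e_\gamma$ and a branching set $H$. Then no countable family of Lipschitz functions on $X$ is total.
\end{lemma}
\begin{proof}
Let $f_j$, $j<\omega$, be Lipschitz functions on $X$, without loss of generality $1$-Lipschitz. For $m\geq1$, let $g_{j,m}$ be given by Lemma \ref{L:smooth} for $f_j$ and $t=1/m$. By item (2) of that lemma, there is $\theta:H^{<\omega}\to\omega_1$ such that for all $j,m$,
\[\partial_\xi g_{j,m}\Bigl(\sum_{l=1}^n2^{-l}v_l\Bigr)=0\quad\text{whenever }\xi>\theta(v_1,\dots,v_n).\]
Take $\gamma$ and $v_s$ as in Definition \ref{D:branching}, and write $e=e_\gamma$. For $s\in2^{<\omega}$ let $y_s=\sum_{l=1}^{|s|}2^{-l}v_{s\res l}$. By (a),
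\begin{equation}\label{eq:flat}
\partial_\gamma g_{j,m}(y_s)=0\quad\text{for all $j,m$ and all nonempty $s$.}
\end{equation}

We next remove a drift common to each level. Let $0^n$ be the sequence of $n$ zeros and $y=\lim_ny_{0^n}$. For $|s|=n$ put $x_s=y_s-y_{0^n}+y$. Then $\|x_s-y_s\|\leq2^{-n}$, and $x_{s\cat i}-x_s=2^{-n-1}(v_{s\cat i}-v_{0^{n+1}})$ for $i<2$. So by (b) and (c),
\begin{equation}\label{eq:step}
\|x_{s\cat i}-(x_s+i2^{-n-1}e)\|\leq2^{-2n-1}.
\end{equation}
Define
\[\mu_n=\sum_{|s|=n}\bigl(\delta(x_s+2^{-n}e)-\delta(x_s)\bigr)\in\F(X).\]

\begin{claim}
The sequence $(\mu_n)$ converges in norm to some $\mu\neq0$.
\end{claim}
\begin{proof}
Splitting every term at its midpoint, we have
\[\mu_n=\sum_{|s|=n}\sum_{i<2}\bigl(\delta(x_s+(i+1)2^{-n-1}e)-\delta(x_s+i2^{-n-1}e)\bigr).\]
By (\ref{eq:step}), $\mu_{n+1}$ is obtained from this expression by moving each of its $2^{n+2}$ points by at most $2^{-2n-1}$. Thus $\|\mu_{n+1}-\mu_n\|\leq2^{1-n}$, and the limit $\mu$ exists. Every $\mu_n$ takes the value $1$ on the Lipschitz function $x\mapsto x(\gamma)$, and hence so does $\mu$.
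\end{proof}

Fix $j,m$ and let $|s|=n\geq1$. The segment from $x_s$ to $x_s+2^{-n}e$ lies within $2^{1-n}$ of $y_s$. By (\ref{eq:flat}) and Lemma \ref{L:smooth}(1), $|\partial_\gamma g_{j,m}|\leq4m2^{-n}$ on this segment. Therefore
\[|\langle\mu_n,g_{j,m}\rangle|\leq2^n\cdot2^{-n}\cdot4m2^{-n},\]
and so $\langle\mu,g_{j,m}\rangle=0$. As $m\to\infty$, $g_{j,m}$ converges boundedly to $f_j$. Hence $\langle\mu,f_j\rangle=0$ for all $j$.
\end{proof}

To get a small branching set, we force with countable conditions to add $\omega_2$-chains in $\mathcal P(\omega_1)$ modulo countable sets, and take averages along them. Interlacing tuples have averages which are eventually close. This is the mechanism that Kalton \cite{Ka} used one cardinal lower.

\begin{lemma}\label{L:forcing}
Assume CH. In some forcing extension which preserves cardinals and CH, there is a branching set of cardinality at most $\aleph_2$ whose members have finite range.
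\end{lemma}
\begin{proof}
Let $\mathbb P$ consist of the triples $p=(\alpha_p,D_p,a_p)$ where $\alpha_p<\omega_1$, $D_p\subseteq\omega_2$ is countable and $a_p:\omega\times D_p\times\alpha_p\to2$. Let $q\leq p$ if $\alpha_q\geq\alpha_p$, $D_q\supseteq D_p$, $a_q\supseteq a_p$ and
\begin{equation}\label{eq:order}
a_q(n,\cdot,\xi)\text{ is nondecreasing on }D_p\text{ for all }n<\omega\text{ and }\xi\in[\alpha_p,\alpha_q).
\end{equation}
Taking unions shows that $\mathbb P$ is $\sigma$-closed. Two conditions with the same $\alpha$ which agree on their common domain are compatible, so $\mathbb P$ is $\aleph_2$-cc by CH and the $\Delta$-system lemma. Thus cardinals and CH are preserved.

We can enlarge $\alpha_p$ and $D_p$ at will by filling in zeros. So the generic filter gives a function $a:\omega\times\omega_2\times\omega_1\to2$. For a sequence $b$ of $2^n$ ordinals below $\omega_2$, let
\[u_n(b)(\xi)=2^{-n}\sum_{i<2^n}a(n,b(i),\xi)\qquad(\xi<\omega_1).\]
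Let $H$ be the set of all $u_n(b)$. We show that $H$ is forced to be branching.

Let $p$ force that $\theta:H^{<\omega}\to\omega_1$. A sequence $\sigma\in\omega_2^{<\omega}$ of length $2^n-1$ is a concatenation of blocks $b^0,\dots,b^{n-1}$ of lengths $1,2,\dots,2^{n-1}$. For such $\sigma$ let $\Theta(\sigma)$ be a name for $\theta(u_0(b^0),\dots,u_{n-1}(b^{n-1}))$, and for other $\sigma$ let $\Theta(\sigma)=0$. From now on we work in the ground model.

Fix injections $\iota_\nu:\nu\to\omega_1$ for $\nu<\omega_2$. Call a condition $r$ \emph{closed} if $D_r\cap\nu=\iota_\nu^{-1}[\alpha_r]$ for all $\nu\in D_r$. Closing off in $\omega$ steps shows that the closed conditions are dense. By recursion on $|\sigma|$, choose closed conditions $p_\sigma\leq p$ for $\sigma\in\omega_2^{<\omega}$ such that
\begin{itemize}
\item $p_\tau\leq p_\sigma$ whenever $\sigma\subseteq\tau$;
\item all entries of $\sigma$ lie in $D_{p_\sigma}$;
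\item $p_\sigma$ forces that $\Theta(\sigma)<\alpha_{p_\sigma}$.
\end{itemize}

The \emph{position} of $\nu$ in a set of ordinals $D\ni\nu$ is the order type of $D\cap\nu$. The \emph{type} of $\sigma$ consists of $\alpha_{p_\sigma}$, the order type of $D_{p_\sigma}$, the function $a_{p_\sigma}$ with each element of $D_{p_\sigma}$ replaced by its position, and the sequence of positions in $D_{p_\sigma}$ of the entries of $\sigma$. By CH there are at most $\aleph_1$ types. Let $T$ be given by Fact \ref{F:tree} for the coloring by types.

We choose $\sigma_s\in T$ of length $2^{|s|}-1$, for $s\in2^{<\omega}$, starting with $\sigma_\emptyset=\emptyset$. Given the $\sigma_s$ with $|s|=n$, we put $\sigma_{s\cat i}=\sigma_s\cat b_{s\cat i}$, where the $2^{n+1}$ blocks $b_{s\cat i}$ have length $2^n$ and are built in parallel. First choose the initial entries of all the blocks, then all the second entries, and so on. Each time, stay in $T$ and take an ordinal above all those chosen before. Thus all the entries are distinct, and
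\begin{equation}\label{eq:interlace}
b_s(i)<b_t(i+1)\quad\text{for }|s|=|t|=n+1\text{ and }i+1<2^n.
\end{equation}

Write $p_{\sigma_s}=p_s=(\alpha_{|s|},D_s,a_s)$; the first coordinate depends only on $|s|$ by the choice of $T$. Let $\gamma=\sup_n\alpha_n$ and $D=\bigcup_sD_s$. For $x\in2^\omega$ let $D_x=\bigcup_nD_{x\res n}$. Since the conditions are closed,
\begin{gather}
D_s\cap\nu=D_t\cap\nu\quad\text{if }|s|=|t|\text{ and }\nu\in D_s\cap D_t,\label{eq:position}\\
D_x\cap\nu=\iota_\nu^{-1}[\gamma]\quad\text{if }x\in2^\omega\text{ and }\nu\in D_x.\label{eq:branch}
\end{gather}

\begin{claim}\label{C:twins}
The union $a^*=\bigcup_sa_s$ is a function with domain $\omega\times D\times\gamma$. Moreover, if $|s|=|t|=n+1$, then:
\begin{enumerate}
\item $a^*(n,b_s(i),\xi)=a^*(n,b_t(i),\xi)$ for all $i<2^n$ and $\xi<\gamma$;
\item if $s\subseteq x\in2^\omega$ and $b_t(0)\in D_x$, then $s=t$.
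\end{enumerate}
\end{claim}
\begin{proof}
To see that $a_s$ and $a_t$ agree on their common domain, we may extend $s$ and $t$ and assume that $|s|=|t|$. By (\ref{eq:position}), a common element of $D_s$ and $D_t$ has the same position in both, and $\sigma_s,\sigma_t$ have the same type. So $a^*$ is a function. Its domain is as stated because $D_s\subseteq D_{s'}$ for every $s'\supseteq s$.

(1) Take $s'\supseteq s$ and $t'\supseteq t$ of a common length $m$ with $\xi<\alpha_m$. By equality of types, the position of $b_s(i)$ in $D_{s'}$ is that of $b_t(i)$ in $D_{t'}$, and the two values are equal.

(2) Take $s'$ with $s\subseteq s'\subseteq x$ and $b_t(0)\in D_{s'}$, and take $t'\supseteq t$ of the same length. By (\ref{eq:position}), the position of $b_t(0)$ in $D_{s'}$ equals its position in $D_{t'}$. By equality of types, this is the position of $b_s(0)$ in $D_{s'}$. So $b_s(0)=b_t(0)$, and $s=t$.
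\end{proof}

Extend $a^*$ to $\omega\times D\times(\gamma+1)$ by letting $a^*(n,\nu,\gamma)=1$ if and only if
\[b_t(0)\in\{\nu\}\cup\iota_\nu^{-1}[\gamma]\quad\text{for some $t$ of length $n+1$ with }t(n)=1.\]
Let $x\in2^\omega$ and $\nu\in D_x$. By (\ref{eq:branch}) and Claim \ref{C:twins}(2),
\begin{equation}\label{eq:column}
a^*(n,\nu,\gamma)=1\iff x(n)=1\text{ and }\nu\geq b_{x\res(n+1)}(0).
\end{equation}

Let $q=(\gamma+1,D,a^*)$. Then $q\leq p_s$ for every $s$. Indeed, for $\xi<\gamma$, (\ref{eq:order}) holds because $p_{s'}\leq p_s$ for some $s'\supseteq s$ with $\xi<\alpha_{|s'|}$. For $\xi=\gamma$ it follows from (\ref{eq:column}).

Finally, $q$ forces that $\gamma$ and the vectors $v_s=u_n(b_s)$, where $|s|=n+1$, are as in Definition \ref{D:branching}. Item (a) holds since $q\leq p_s$, and (b) follows from (\ref{eq:column}). For $\xi<\gamma$, (c) follows from Claim \ref{C:twins}(1). For $\xi>\gamma$, $q$ forces that $a(n,\cdot,\xi)$ is nondecreasing on $D$. Together with (\ref{eq:interlace}) this gives
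\[\sum_{i<2^n}a(n,b_s(i),\xi)\leq1+\sum_{i<2^n}a(n,b_t(i),\xi),\]
and (c) follows by symmetry.
\end{proof}

\begin{proposition}\label{P:consistent}
Every model of ZFC and CH has a cardinal-preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and $\Lip_0(\ell_\infty/c_0)$ is not weak$^*$ separable.
\end{proposition}
\begin{proof}
Let $V_1$ and $H$ be the extension and the branching set from Lemma \ref{L:forcing}. In $V_1$, let $\mathfrak B$ be the subalgebra of $\mathcal P(\omega_1)$ generated by the singletons and the level sets of the members of $H$, so $|\mathfrak B|\leq\aleph_2$. Let $V_2$ be the extension of $V_1$ given by Fact \ref{F:embed}. Since CH holds in $V_1$, counting names shows that $2^{\aleph_0}\leq\aleph_2$ in $V_2$. By the ccc, every $\theta:H^{<\omega}\to\omega_1$ in $V_2$ is pointwise bounded by such a function from $V_1$. Hence $H$ remains branching.

Work in $V_2$, and let $X$ be the closed span of $\{1_B:B\in\mathfrak B\}$ in $\ell_\infty(\omega_1)$. It contains $H$ and every $e_\gamma$, so by Lemma \ref{L:annihilator} it carries no countable total family. The embedding of $\mathfrak B$ into $\mathcal P(\omega)/\mathrm{fin}$ induces a linear isometry from $X$ into $\ell_\infty/c_0$. So $\ell_\infty/c_0$ carries no countable total family either. As its density is $2^{\aleph_0}$, Proposition \ref{P:successor} shows that $2^{\aleph_0}\neq\aleph_1$.
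\end{proof}

The free space in this model fails even a weaker property.

\begin{corollary}
In the model of Proposition \ref{P:consistent}, there is no bounded linear injection from $\F(\ell_\infty/c_0)$ into any $c_0(\Gamma)$. In particular, this space has no Markushevich basis.
\end{corollary}
\begin{proof}
Given such an injection $S$, the functions $f_\gamma(x)=(S\delta(x))(\gamma)$ form a total family, and at most $2^{\aleph_0}$ of them are nonzero. The positive and negative parts of those form a null family. By Lemmas \ref{L:coding} and \ref{L:closure} there is a countable total family, a contradiction. The normalized coordinate functionals of a Markushevich basis would give such an $S$.
\end{proof}

We do not know whether the first forcing step can be avoided.

\begin{question}
Is Conjecture \ref{Conj} equivalent to CH? Does ZFC prove that there is a branching set?
\end{question}

\section{Locally Uniformly Rotund Norms}\label{S:LUR}
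A norm is LUR if $\|x_n-x\|\to0$ whenever $\|x_n\|\to\|x\|$ and $\|x_n+x\|\to2\|x\|$. The following criterion is the rank one case of a theorem of Zizler \cite{Zi}, whose method goes back to Troyanski \cite{Tr}; see also \cite[Section VII.1]{DGZ}.

\begin{fact}\label{F:Zizler}
Let $X$ be a Banach space and let $\langle S_i:i\in I\rangle$ be a bounded family of operators on $X$ of rank at most one. Suppose that for every $x\in X$, $\langle\|S_ix\|:i\in I\rangle\in c_0(I)$ and $x$ lies in the closed span of $\{S_ix:i\in I\}$. Then $X$ has an equivalent LUR norm.
\end{fact}

For a general Banach space, a weak$^*$ separable dual does not imply LUR renormability: $\ell_\infty$ has no equivalent LUR norm \cite[Section II.7]{DGZ}. In a free space, however, a total family can be localized so as to detect supports.

\begin{proposition}\label{P:LUR}
If $\Lip_0(M)$ is weak$^*$ separable, then $\F(M)$ has an equivalent LUR norm.
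\end{proposition}
\begin{proof}
We may assume that $M$ is complete. Let $\{f_n:n<\omega\}\subseteq\Lip_0(M)$ be total. Like every metric space, $M$ has a base $\bigcup_{m<\omega}\mathcal B_m$ of nonempty open sets in which each $\mathcal B_m$ is a disjoint family. After discarding unbounded sets and splitting the families, we may assume that each $\bigcup\mathcal B_m$ is bounded. For $B\in\mathcal B_m$ pick $z_B\in B$ and let $h_B=\min(1,d(\cdot,M\setminus B))$, where $d(\cdot,\emptyset)=\infty$.

Fix $m$ and $n$. As $\bigcup\mathcal B_m$ is bounded, the functions $h_Bf_n$ for $B\in\mathcal B_m$ have a common Lipschitz constant, and the vectors $\delta(z_B)$ are bounded. So there is $c_{m,n}>0$ such that the operators
\[S_{m,n,B}(\mu)=c_{m,n}\langle\mu,h_Bf_n\rangle\,\delta(z_B)\qquad(B\in\mathcal B_m)\]
have norm at most $2^{-m-n}$. By disjointness, $h_Bf_n$ converges boundedly to $0$ along any sequence of distinct $B\in\mathcal B_m$. Hence, for every $\mu\in\F(M)$, the norms $\|S_{m,n,B}(\mu)\|$, taken over all $m,n,B$, form a $c_0$-family.

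By Facts \ref{F:Zizler} and \ref{F:support}(1), it remains to see that every $x\in\supp\mu$ is a limit of points $z_B$ such that $\langle\mu,h_Bf_n\rangle\neq0$ for some $n$. In fact every basic set $B\ni x$ has this property. Let $c=h_B(x)/2>0$. There is $g\in\Lip_0(M)$, vanishing outside $\{h_B>c\}$, with $\langle\mu,g\rangle\neq0$. Since $g$ is bounded, $f=g/\max(h_B,c)$ belongs to $\Lip_0(M)$, and $h_Bf=g$. So the element of $\F(M)$ given by Fact \ref{F:support}(2) for $h_B$ is nonzero, and it does not vanish on every $f_n$.
\end{proof}

Together with Proposition \ref{P:successor}, this shows that every Lipschitz-free space of density $\aleph_1$ has an equivalent LUR norm. We also obtain the following, in ZFC.

\begin{corollary}\label{C:LUR}
The space $\F(\ell_\infty)$ has an equivalent LUR norm, and it is Lipschitz isomorphic to a Banach space which has none.
\end{corollary}
\begin{proof}
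The first statement follows from Example \ref{E:linfty} and Proposition \ref{P:LUR}. For the second we use a construction of Godefroy and Kalton \cite{GK}. There is a bounded linear map $\beta:\F(\ell_\infty)\to\ell_\infty$ with $\beta\circ\delta=\mathrm{id}$. The map
\[\mu\mapsto\bigl(\beta(\mu),\,\mu-\delta(\beta(\mu))\bigr)\]
is a Lipschitz bijection from $\F(\ell_\infty)$ onto $\ell_\infty\oplus\ker\beta$, with Lipschitz inverse $(x,\nu)\mapsto\delta(x)+\nu$. The latter space contains $\ell_\infty$ linearly, so it has no equivalent LUR norm.
\end{proof}

\begin{question}
Does every Lipschitz-free space have an equivalent LUR norm? In particular, does $\F(\ell_\infty/c_0)$ have one in the model of Proposition \ref{P:consistent}?
\end{question}

\begin{thebibliography}{APPP20}

\bibitem[AL78]{AL}
I.~Aharoni and J.~Lindenstrauss, Uniform equivalence between Banach spaces, \emph{Bull. Amer. Math. Soc.} 84 (1978), 281--283.

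\bibitem[APPP20]{APPP}
R.~J. Aliaga, E.~Perneck\'a, C.~Petitjean and A.~Proch\'azka, Supports in Lipschitz-free spaces and applications to extremal structure, \emph{J. Math. Anal. Appl.} 489 (2020), 124128.

\bibitem[CCV24]{CCV}
L.~Candido, M.~C\'uth and B.~Vejnar, On the weak$^*$ separability of the space of Lipschitz functions, arXiv:2406.03982, 2024.

\bibitem[DGZ93]{DGZ}
R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, 1993.

\bibitem[EK65]{EK}
R.~Engelking and M.~Kar\l owicz, Some theorems of set theory and their topological consequences, \emph{Fund. Math.} 57 (1965), 275--285.

\bibitem[GK03]{GK}
G.~Godefroy and N.~J. Kalton, Lipschitz-free Banach spaces, \emph{Studia Math.} 159 (2003), 121--141.

\bibitem[GLZ14]{GLZ}
G.~Godefroy, G.~Lancien and V.~Zizler, The non-linear geometry of Banach spaces after Nigel Kalton, \emph{Rocky Mountain J. Math.} 44 (2014), 1529--1583; arXiv:1207.2958.

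\bibitem[HKS24]{HKS}
Y.~Halevi, I.~Kaplan and S.~Shelah, Infinite cliques in simple and stable graphs, arXiv preprint, August 2024.

\bibitem[Kal11]{Ka}
N.~J. Kalton, Lipschitz and uniform embeddings into $\ell_\infty$, \emph{Fund. Math.} 212 (2011), 53--69.

\bibitem[Kun80]{Ku}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem[RS87]{RS}
M.~Rubin and S.~Shelah, Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees, \emph{Ann. Pure Appl. Logic} 33 (1987), 43--81.

\bibitem[Tro71]{Tr}
S.~L. Troyanski, On locally uniformly convex and differentiable norms in certain non-separable Banach spaces, \emph{Studia Math.} 37 (1971), 173--180.

\bibitem[Wea18]{We}
N.~Weaver, \emph{Lipschitz Algebras}, second edition, World Scientific, 2018.

\bibitem[Ziz84]{Zi}
V.~Zizler, Locally uniformly rotund renorming and decompositions of Banach spaces, \emph{Bull. Austral. Math. Soc.} 29 (1984), 259--265.

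\end{thebibliography}
\end{document}
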